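# Compressed Sensing with Sparse Binary Matrices: Exact Undersampling Thresholds

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the recovery of a $k$-sparse vector $x_0\in\mathbb R^N$ from $y=Ax_0$ by $\ell_1$ minimization, when each column of the $n\times N$ matrix $A$ has $d$ ones in random positions. Such expander matrices are known to succeed with $O(k\log(N/k))$ measurements. Experiments have long suggested that they share the Donoho–Tanner phase transition of Gaussian matrices, which lies at $n\sim2k\log(N/k)$ when $k/N\to0$.

We determine their threshold under extreme undersampling. If $kd/n\to\lambda$ and a fraction $p$ of the nonzero entries are positive, recovery switches from failure to success at $n\sim C_p(\lambda)\,k\log(N/k)$. The constant comes from a minimax problem for Poisson noise, which we solve explicitly for balanced signs and for nonnegative signals.

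The Gaussian constant returns as $\lambda\to\infty$, but at suitable finite loads sparse matrices do strictly better. The constant falls below $1.96$ for balanced signs and below $1.73$ for nonnegative signals. The improvement persists for fixed $d$ and fixed small $n/N$, and recovery is stable under noise.

## 1. Introduction

Given measurements $y=Ax_0$ of a vector with $k$ nonzero entries, basis pursuit solves
$$\min\|x\|_1\quad\text{subject to}\quad Ax=y.\tag{1.1}$$
We say that it *succeeds* if $x_0$ is the unique minimizer.

For Gaussian $A$, the boundary between success and failure is known exactly. When $k/N\to0$ it lies at
$$n\sim2k\log(N/k),\tag{1.2}$$
with or without a positivity constraint [DT09a, ALMT14].

In data streams and pooling experiments one prefers matrices with only a few nonzero entries per column. Berinde, Gilbert, Indyk, Karloff and Strauss [BGIKS08] proved that random binary matrices with $d=O(\log(N/k))$ ones per column succeed with $n=O(k\log(N/k))$. Their experiments showed a transition almost indistinguishable from the Gaussian one; see also [GI10]. Donoho and Tanner [DT09b] likewise listed expander matrices among the ensembles with apparently Gaussian behavior, and asked which ensembles share it.

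To our knowledge, no sharp threshold has been proved for these matrices, and it has remained open whether the agreement is exact. We find the threshold as $k/N\to0$, and show that the agreement is close but not exact.

### 1.1 Problem Formulation; Preview of Main Results

**Definition 1.1.**

- **Sparse binary matrix.** The columns $a_1,\dots,a_N$ of $A$ are independent. Each is the indicator vector of a uniformly random $d$-subset of $[n]$.
- **Object.** The vector $x_0$ is deterministic, with support $S=S_+\cup S_-$ of size $k$ and sign vector $s$. It is positive on $S_+$ and negative on $S_-$.
- **Problem suite.** For $\lambda>0$ and $p\in[\frac12,1]$, the suite $\mathcal S(\lambda,p)$ consists of all sequences of such instances with
$$k\to\infty,\qquad d^2/k\to0,\qquad kd/n\to\lambda,\qquad |S_+|/k\to p .$$

We call $\lambda$ the *load*. It is the mean number of nonzero entries of $x_0$ that enter one measurement. The restriction $p\ge\frac12$ loses nothing, since $x_0$ can be replaced by $-x_0$.

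Theorems 4.1 and 5.1 imply that, along any sequence in $\mathcal S(\lambda,p)$ with $d\to\infty$,
$$\mathbb P(\text{success})\to\begin{cases}1&\text{if }\ \liminf\dfrac{n}{k\log(N/k)}>C_p(\lambda),\\[3mm] 0&\text{if }\ \limsup\dfrac{n}{k\log(N/k)}<C_p(\lambda).\end{cases}\tag{1.3}$$
Section 2 defines $C_p(\lambda)$ for every $p$. In the two classical cases it is explicit.

For **nonnegative signals**,
$$\frac1{C_1(\lambda)}=\lambda\,\mathbb E\log\frac{Y+1}{\lambda},\qquad Y\sim\mathrm{Poisson}(\lambda).\tag{1.4}$$

For **balanced signs**, let $W$ be the difference of two independent $\mathrm{Poisson}(\lambda/2)$ variables. Then
$$\frac1{C_{1/2}(\lambda)}=\mathbb E\Big[W\operatorname{arsinh}\frac Wu\Big]+\lambda\log\frac u\lambda,\qquad\text{where }u>0\text{ solves }\ \mathbb E\sqrt{u^2+W^2}=\lambda.\tag{1.5}$$

Rounded values are as follows.

| $\lambda$ | $1/4$ | $1/2$ | $1$ | $2$ | $\to\infty$ |
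|---|---|---|---|---|---|
| $C_{1/2}(\lambda)$ | 2.35 | 1.99 | 1.95 | 1.98 | 2 |
| $C_1(\lambda)$ | 2.58 | 1.99 | 1.74 | 1.76 | 2 |

### 1.2 Interpretations

Our result has a parallel in the work of Donoho, Johnstone, Maleki and Montanari [DJMM11]. For Gaussian matrices they show that undersampling acts as extra noise in a scalar problem. They then obtain exact constants from a scalar game against Nature and its least-favorable distribution. A similar principle holds for sparse matrices, where the effective noise has a different law.

> *With a sparse binary matrix, undersampling amounts to observing each coordinate $d$ times in Poisson noise.*

Consider a measurement that involves a given coordinate. The other positive and negative entries that it contains form a pair of approximately Poisson counts $Y$. The full count is $Y$, $Y+(1,0)$ or $Y+(0,1)$, according as the coordinate is zero, positive or negative. The threshold is set by how well one score function, summed over $d$ measurements, separates these three cases.

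For comparison, a unit shift in Gaussian noise of variance $\lambda$ has relative entropy $1/(2\lambda)$. The equation $d/(2\lambda)=\log(N/k)$ is then exactly (1.2). In Poisson noise we find, as $\lambda\to\infty$,
$$C_1(\lambda)=2-\frac1{3\lambda}+O(\lambda^{-2}),\qquad C_{1/2}(\lambda)=2-\frac1{6\lambda^2}+O(\lambda^{-3}).\tag{1.6}$$
For balanced signs the first-order correction cancels. This may help to explain why the difference is hard to see in simulations.

### 1.3 Complements and Extensions

*Fixed degree.* Both theorems allow $d$ to be a large constant. They therefore apply when $k$, $n$ and $N$ are proportional, and give a strict separation from the Donoho–Tanner curves (Corollary 4.2).

*Stability.* Everywhere above the threshold, recovery tolerates noise and approximate sparsity (Theorem 4.1).

*Arbitrary signs.* Multiplying the columns of $A$ by independent random signs reduces every $x_0$ to the balanced case. The resulting matrix has threshold $C_{1/2}(\lambda)$ for every sign pattern.

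## 2. A Minimax Problem in Poisson Noise

Let $P$ be the law of $Y=(Y_+,Y_-)$ on $\mathcal Y=\mathbb Z_{\ge0}^2$, where the components are independent Poisson variables with means $p\lambda$ and $(1-p)\lambda$. Let $P_+$ and $P_-$ be the laws of $Y+(1,0)$ and $Y+(0,1)$. Then
$$\frac{dP_+}{dP}(y)=\frac{y_+}{p\lambda},\qquad\text{and, if }p<1,\qquad\frac{dP_-}{dP}(y)=\frac{y_-}{(1-p)\lambda}.\tag{2.1}$$
Write $D(Q)=\sum_yQ(y)\log(Q(y)/P(y))$ for relative entropy with respect to $P$.

**Definition 2.1.** Let $p<1$. A number $\pi\in[0,1]$ and probability measures $Q_+,Q_-$ form a *confusing triple* if
$$\pi Q_+-(1-\pi)Q_-=\pi P_+-(1-\pi)P_-.\tag{2.2}$$
Put
$$J_p(\lambda)=\inf\,\max\{D(Q_+),D(Q_-)\},$$
with the infimum over confusing triples. For $p=1$, put $J_1(\lambda)=D(P_+)$. In all cases,
$$C_p(\lambda)=\frac1{\lambda J_p(\lambda)}.$$

The triple $(1,P_+,P)$ shows that $J_p\le D(P_+)$. The next lemma supplies a strategy for each player: a score function below $J_p$, and a cheaper representation of the signal above it.

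**Lemma 2.1.** *We have $J_p>0$. Moreover:*

*(a) If $0<r<J_p$, there are a bounded $f:\mathcal Y\to\mathbb R$, a number $\gamma\in(0,1)$ and $t_\pm>0$ such that $\mathbb E_{P_+}f=1$, $\mathbb E_{P_-}f=-1$ when $p<1$, and*
$$\log\mathbb E_Pe^{\pm t_\pm f}<t_\pm(1-\gamma)-r.\tag{2.3}$$

*(b) If $J_p<r\le D(P_+)$, then $p<1$, and there are $\pi\in(0,1)$, $\beta_\pm>0$ and probability measures $R_\pm$ such that*
$$\beta_+R_+-\beta_-R_-=\pi P_+-(1-\pi)P_-,\qquad\beta_++\beta_-<1,\qquad D(R_\pm)<r.\tag{2.4}$$
*The densities $dR_\pm/dP$ grow at most linearly.*

*Proof.* The ball $\mathcal B_r=\{Q:D(Q)\le r\}$ is convex, closed and tight. Since $\mathcal Y$ is countable, it is compact in $\ell_1(\mathcal Y)$. In particular, the infimum defining $J_p$ is attained.

Clearly $J_1>0$. If $p<1$ and $J_p=0$, then (2.2) holds with $Q_\pm=P$. Evaluation at $(0,0)$ gives $\pi=\frac12$, and hence $P_+=P_-$, which is false.

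(a) Suppose $p<1$. The convex hull of $(\mathcal B_r-P_+)\cup(P_--\mathcal B_r)$ is compact. It does not contain $0$, because $r<J_p$. By the Hahn–Banach theorem, some bounded $f$ satisfies
$$\mathbb E_{P_-}f<\min_{\mathcal B_r}\mathbb E_Qf\le\max_{\mathcal B_r}\mathbb E_Qf<\mathbb E_{P_+}f .$$
An affine change makes $\mathbb E_{P_\pm}f=\pm1$.

If $p=1$, separate $P_+$ from $\mathcal B_r$ instead. An increasing affine change then makes $\mathbb E_{P_+}f=1$ and $f\ge0$.

In both cases there is $\gamma>0$ with $|\mathbb E_Qf|\le1-2\gamma$ on $\mathcal B_r$. Let $Q_t\propto e^{tf}P$ for $t\ge0$. Whenever $D(Q_t)\le r$,
$$t(1-\gamma)-\log\mathbb E_Pe^{tf}=D(Q_t)+t(1-\gamma-\mathbb E_{Q_t}f)\ge D(Q_t)+t\gamma .$$
If $D(Q_t)=r$ for some $t$, choose that $t$ as $t_+$. Otherwise $D(Q_t)<r$ for all $t$ by continuity, and any $t_+>r/\gamma$ works. The same argument for $-f$ gives $t_-$.

(b) Choose a confusing triple with $D(Q_\pm)<r$. Adding an independent Poisson variable cannot increase relative entropy, so $p\ge\frac12$ implies $D(P_-)\ge D(P_+)\ge r$. Hence $\pi\notin\{0,1\}$.

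Replace $Q_\pm$ by $(1-\epsilon)Q_\pm+\epsilon P_\pm$ with $\epsilon$ small. This preserves (2.2) and the entropy bounds, and both measures now charge $y_0=(1,1)$. The signed measure
$$\Delta=\pi(Q_+-P_+)=(1-\pi)(Q_--P_-)$$
has total mass zero. For small $\epsilon'>0$, choose a finite set $K\ni y_0$ with $|\Delta(K)|<\epsilon'$, and put
$$\Delta'=\Delta\mathbf 1_K-\epsilon'\delta_{y_0},\qquad\mu_+=\pi P_++\Delta',\qquad\mu_-=(1-\pi)P_-+\Delta'.$$
The measures $\mu_\pm$ are nonnegative. Their masses $\beta_\pm$ sum to $1+2\Delta'(\mathcal Y)<1$. Set $R_\pm=\mu_\pm/\beta_\pm$.

Up to a factor tending to one, $R_\pm$ equals $Q_\pm$ on $K\setminus\{y_0\}$ and $P_\pm$ outside $K$. So $D(R_\pm)\to D(Q_\pm)$ as $\epsilon'\to0$ and $K\uparrow\mathcal Y$. Linear growth follows from (2.1). ∎

In the balanced case the game has an explicit saddlepoint. Define
$$\psi(x)=x\operatorname{arsinh}x-\sqrt{1+x^2}+1\ge0,\qquad G(u)=u\,\mathbb E\psi(W/u)+\lambda-u+\lambda\log(u/\lambda).$$

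**Lemma 2.2.** *Formulas (1.4) and (1.5) hold, and $\lambda J_{1/2}(\lambda)=\max_{u>0}G(u)$. With $u$ as in (1.5) and $W=Y_+-Y_-$, a least-favorable triple is given by*
$$\pi=\tfrac12,\qquad\frac{dQ^*_\pm}{dP}=\frac{\sqrt{u^2+W^2}\pm W}{\lambda}.$$

*Proof.* Formula (1.4) follows from (2.1). Let $p=\frac12$. Since $\mathbb E|W|<\lambda$, the equation in (1.5) has a unique positive root. That root maximizes $G$, because
$$G'(u)=\big(\lambda-\mathbb E\sqrt{u^2+W^2}\big)/u .$$

Put $g=\operatorname{arsinh}(W/u)$ and $m=\mathbb E[Wg]/\lambda$. The measures $Q_\pm^*$ have mass one, satisfy (2.2), and have densities $(u/\lambda)e^{\pm g}$. Symmetry gives $\mathbb E_{Q_\pm^*}g=\mathbb E_{P_\pm}g=\pm m$. Therefore
$$D(Q_\pm^*)=m+\log(u/\lambda)=G(u)/\lambda .$$

Conversely, take any confusing triple with finite entropies. Integrating $g$ in (2.2) shows that $\mathbb E_{Q_+}g\ge m$ or $\mathbb E_{Q_-}g\le-m$. Apply the entropy inequality
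$$D(Q)\ge\pm\mathbb E_Qg-\log\mathbb E_Pe^{\pm g}.$$
Since $\mathbb E_Pe^{\pm g}=\lambda/u$, one of the two entropies is at least $m+\log(u/\lambda)$. ∎

**Lemma 2.3.** *We have $C_{1/2}(1)<1.96$ and $C_1(4/3)<1.73$. The expansions (1.6) hold.*

*Proof.* Take $\lambda=1$ and $u=5/9$. Here $\mathbb P(|W|=m)=2e^{-1}I_m(1)$ for $m\ge1$, where $I_m$ is the modified Bessel function. The following entries are lower bounds.

| $m$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $2e^{-1}I_m(1)$ | 0.4158 | 0.0998 | 0.0163 | 0.00201 | 0.000199 |
| $\psi(9m/5)$ | 1.371 | 4.437 | 8.403 | 12.96 | 17.98 |

As $\psi\ge0$, we get $G(5/9)\ge\frac59(1.179)+\frac49-0.5878>0.511>1/1.96$.

For $p=1$ and $\lambda=4/3$, the terms with $Y\le6$ give $\mathbb E\log(Y+1)>0.7218$. Since $\log(4/3)<0.2877$, we get $\lambda J_1>0.5788>1/1.73$.

For the first expansion, put $X=Y/\lambda-1$, so that $J_1=\mathbb E(1+X)\log(1+X)$. Uniformly for $x\ge-1$,
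$$(1+x)\log(1+x)=x+\frac{x^2}2-\frac{x^3}6+\frac{x^4}{12}-\frac{x^5}{20}+O(x^6).$$
The Poisson central moments now give $\lambda J_1=\frac12+\frac1{12\lambda}+O(\lambda^{-2})$.

For the second, Jensen's inequality places the root $u$ in $[\lambda-1,\lambda]$ when $\lambda\ge1$. Uniformly in $x$,
$$\psi(x)=x^2/2-x^4/24+x^6/80+O(x^8).$$
The moments of $W$ of orders $2,4,6,8$ are $\lambda$, $3\lambda^2+\lambda$, $15\lambda^3+O(\lambda^2)$ and $O(\lambda^4)$. Hence, uniformly for $v\in[0,1]$,
$$G(\lambda-v)=\frac12-\frac{(v-\frac12)^2}{2\lambda}+\frac1{\lambda^2}\Big(-\frac{v^3}3+\frac{v^2}2-\frac{3v}8+\frac7{48}\Big)+O(\lambda^{-3}).$$
The maximum is $\frac12+\frac1{24\lambda^2}+O(\lambda^{-3})$. Taking reciprocals gives (1.6). ∎

## 3. The Large-System Limit

Fix a sequence in $\mathcal S(\lambda,p)$, and note that $d^3/n\to0$. We use the following conventions.

- "Whp" means with probability tending to one along the sequence.
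- The number $d_0$ and all implied constants depend only on the fixed parameters. They do not depend on $k,n,N,d$.
- For $u\in\mathbb R^n$ we write $\operatorname{av}(u)=n^{-1}\sum_ju_j$. Products and functions of vectors are taken entrywise.
- The symbol $a$ denotes a fresh random column.

### 3.1 Row Types

The *type* of row $j$ is $Y_j=(Y_j^+,Y_j^-)$, where $Y_j^\pm=\sum_{i\in S_\pm}A_{ji}$. Types connect the matrix with the Poisson problem.

**Lemma 3.1.** *(a) If $F:\mathcal Y\to\mathbb R$ has polynomial growth, then $n^{-1}\sum_jF(Y_j)\to\mathbb E_PF$ in probability.*

*(b) Let $F$ be bounded and $\eta>0$. Let $Z$ count the indices $i\in S$ for which*
$$\Big|\frac1d\sum_jA_{ji}F(Y_j)-\mathbb E_{P_{s_i}}F\Big|>\eta .$$
*Then $Z/k\le\|F\|_\infty^2/(d\eta^2)+o_P(1)$.*

*Proof.* A column meets a given row with probability $d/n\sim\lambda/k$. It meets two given rows with probability at most $(d/n)^2$. So the types of two distinct rows converge in law to $P\otimes P$, with all moments bounded. Chebyshev's inequality gives (a).

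For (b), condition on $a_i$ and apply the same observation to the other $k-1$ support columns. The displayed difference has mean square at most $\|F\|_\infty^2/d+o(1)$. This gives the required bound on $\mathbb EZ/k$.

Resampling one support column changes $Z$ by at most one plus the number of other support columns meeting its old or new rows. That number is stochastically dominated by $\mathrm{Bin}(k,2d^2/n)$, whose second moment is $O(d^2)$. The Efron–Stein inequality gives $\operatorname{Var}Z=O(kd^2)=o(k^2)$. ∎

### 3.2 Small Sets of Columns

We use the robust null space property of expanders [BGIKS08], in the form of [FR13, Theorem 13.11]. Suppose $\eta<1/6$, and every set of $t\le2b$ columns meets at least $(1-\eta)dt$ rows. Then, for all $h$ and all $|B|\le b$,
$$\|h_B\|_1\le\frac{2\eta}{1-4\eta}\|h_{B^c}\|_1+\frac{\|Ah\|_1}{(1-4\eta)d}.\tag{3.1}$$

**Lemma 3.2.** *Let $r>0$ and $0<\eta\le1/8$. There is $c=c(\lambda,r,\eta)>0$ such that, if $d\ge4/\eta$ and $N\le ke^{rd}$, then whp*
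$$\|h_B\|_1\le4\eta\|h\|_1+2\|Ah\|_1/d\qquad\text{for all }h\in\mathbb R^N\text{ and }|B|\le ck.$$

*Proof.* Choose $c\le1/4$ so that $2e^{r+1}(2\lambda x)^\eta\le x^{\eta/2}$ for $0<x\le2c$.

Expose the ones of $t=xk$ given columns in turn. Each lands in a previously occupied row with conditional probability at most $dt/n\le2\lambda x$. So the probability that some $t$ columns meet fewer than $(1-\eta)dt$ rows is at most
$$\binom Nt2^{dt}(2\lambda x)^{\eta dt}\le\Big[\frac ex\big(2e^r(2\lambda x)^\eta\big)^d\Big]^t\le x^t .$$
Since $\sum_{1\le t\le k/2}(t/k)^t\le4/k$, the claim follows from (3.1). ∎

### 3.3 Half-Spaces and Change of Measure

We use the $\epsilon$-net theorem in the form of [BEHW89]. Take a class of sets of VC dimension at most $V$, and $m\ge\max\{V,8/\epsilon\}$ independent samples. The probability that some set of measure greater than $\epsilon$ contains no sample is at most
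$$2(2em/V)^V\,2^{-\epsilon m/2}.\tag{3.2}$$

**Lemma 3.3.** *Let $0<r'<r$, $N\ge ke^{rd}$ and $d\ge d_0$. Whp, every closed half-space $H$ containing none of the columns $a_i$, $i\notin S$, satisfies $\mathbb P(a\in H)\le e^{-r'd}$.*

*Proof.* Apply (3.2) to $m=\lceil ke^{rd}/2\rceil$ of these columns, with $V=n+1=O(kd)$ and $\epsilon=e^{-r'd}$. The logarithm of the bound is at most
$$O(kd^2)-\tfrac14(\log2)\,ke^{(r-r')d}.$$
For $d\ge d_0$ this is at most $-k$. ∎

Call $q\in\mathbb R^n$ a *row density* if $q\ge0$ and $\operatorname{av}(q)=1$. Draw rows $j_1,\dots,j_d$ independently from $q/n$, and define the *tilted column* $a^q=e_{j_1}+\dots+e_{j_d}$.

**Lemma 3.4.** *Fix $M$ and $r''<r'$. Let $q$ be a row density with $\operatorname{av}(q^2)\le M$ and $\operatorname{av}(q\log q)\le r''$. For $d\ge d_0$ and all large $k$, every $H\subset\mathbb R^n$ with $\mathbb P(a\in H)\le2e^{-r'd}$ satisfies*
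$$\mathbb P(a^q\in H)\le1/(5d).$$

*Proof.* Two of the drawn rows coincide with probability at most $Md^2/n=o(1/d)$.

Put $\bar r=(r'+r'')/2$. The variables $\log q_{j_l}$ have mean at most $r''$, and fourth moment $\operatorname{av}(q\log^4q)=O(1+M)$. Their sum therefore exceeds $\bar rd$ with probability $O(d^{-2})$.

Each remaining sequence of rows has probability at most $e^{\bar rd}n^{-d}$. At most $n^d\,\mathbb P(a\in H)$ sequences of distinct rows produce a column in $H$. Together these contribute at most $2e^{-(r'-r'')d/2}$. Adding the three terms proves the claim. ∎

## 4. Recovery Above the Threshold

### 4.1 Main Result

**Theorem 4.1.** *Fix $\lambda$, $p$ and $0<r<J_p(\lambda)$. There are constants $d_0$ and $c_0,C_0>0$ with the following property. Along any sequence in $\mathcal S(\lambda,p)$ with $d\ge d_0$ and $N\le ke^{rd}$, whp*
$$s^Th+\|h_{S^c}\|_1\ \ge\ c_0\|h\|_1-C_0\|Ah\|_1/d\qquad\text{for all }h\in\mathbb R^N.\tag{4.1}$$
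*On this event the following hold.*

***Exact recovery.*** *Basis pursuit succeeds.*

***Stability.*** *Let $x\in\mathbb R^N$ satisfy $s_ix_i\ge0$ on $S$, and let $y=Ax+z$ with $\|z\|_1\le\zeta$. Every minimizer $\hat x$ of $\|x'\|_1$ subject to $\|y-Ax'\|_1\le\zeta$ obeys*
$$\|\hat x-x\|_1\le\frac2{c_0}\Big(\|x_{S^c}\|_1+C_0\frac\zeta d\Big).$$

### 4.2 Interpretation

We have
$$\frac{\log(N/k)}d=\frac{k\log(N/k)}n\cdot\frac n{kd},\tag{4.2}$$
and the last factor tends to $1/\lambda$. So the theorem gives the first line of (1.3).

It also permits a comparison at fixed undersampling. Let $\rho_W^\pm(\delta)$ be the Gaussian weak threshold for $k/n$ when $n/N\to\delta$. Let $\rho_W^+(\delta)$ be its analogue under a positivity constraint. Both are asymptotic to $1/(2\log(1/\delta))$ as $\delta\to0$ [DT09a].

**Corollary 4.2.** *For every sufficiently small $\delta>0$, there are a fixed integer $d$ and a number $\rho\ge1.02\,\rho_W^\pm(\delta)$ such that basis pursuit succeeds whp when $n/N\to\delta$, $k/n\to\rho$ and $p=\frac12$. For $p=1$ the same holds with $\rho\ge1.15\,\rho_W^+(\delta)$.*

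*Proof.* Take $(\lambda,\theta)=(1,1.02)$ in the first case and $(4/3,1.15)$ in the second. Write $\rho_W$ for the relevant Gaussian threshold. By Lemma 2.3 there is $r<J_p(\lambda)$ with $2\lambda r>\theta$.

Set $d=\lfloor\lambda/(\theta\rho_W(\delta))\rfloor$ and $\rho=\lambda/d$. As $\delta\to0$, we have $d\to\infty$ and
$$rd\sim(2\lambda r/\theta)\log(1/\delta),\qquad\log\frac1{\rho\delta}\sim\log(1/\delta).$$
For small $\delta$ it follows that $d\ge d_0$ and $\lim N/k=1/(\rho\delta)<e^{rd}$. Theorem 4.1 applies. ∎

At these problem sizes, Gaussian matrices fail whp while sparse binary matrices succeed whp.

### 4.3 Proof of Theorem 4.1

We apply the score function of Lemma 2.1 to the row types. This gives a dual vector that is nearly correct outside a small set of columns. Expansion then controls that set.

**Constants.** Fix $r_1\in(r,J_p)$, and take $f,\gamma,t_\pm$ from Lemma 2.1(a) at level $r_1$. Put
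$$L=\|f\|_\infty,\qquad\kappa=e^{-\lambda}/2,\qquad\eta=\frac{\gamma\kappa}{16L+36}.$$
Let $c$ be given by Lemma 3.2. All these constants are chosen before $d_0$.

**The dual vector.** Set $w_j=f(Y_j)$ and $v=A^Tw/d$, so that $\|v\|_\infty\le L$. Call a row *private* to $i\in S$ if $a_i$ is the only support column meeting it. Let $B$ consist of

- the $i\in S$ with $|v_i-s_i|>\eta$, or with fewer than $\kappa d$ private rows;
- the $i\notin S$ with $|v_i|>1-\gamma$.

**The set $B$ is small.** Apply Lemma 3.1(b) to $f$ and to $\mathbf 1\{y_++y_-=1\}$. The second function has mean $2\kappa$ under $P_\pm$, and $\eta\le\kappa$. When $p=1$, the set $S_-$ has size $o(k)$ and can be ignored. Thus $|B\cap S|\le ck/2$ whp, provided $d\ge d_0$.

By (2.3) and Lemma 3.1(a), whp
$$\log\operatorname{av}(e^{\pm t_\pm w})\le t_\pm(1-\gamma)-r_1 .$$
Condition on support columns for which this holds. The other columns are independent of $w$. Each is distributed as $d$ independent uniform rows conditioned to be distinct, and the conditioning event has probability at least $\frac12$ for large $k$. Chernoff's bound gives
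$$\mathbb P(|v_i|>1-\gamma)\le4e^{-r_1d},\qquad i\notin S .$$
So $|B\setminus S|$ is binomial with mean at most $4ke^{-(r_1-r)d}$, which is at most $ck/4$ for $d\ge d_0$. We conclude that $|B|\le ck$ whp.

**Proof of (4.1).** Assume that $|B|\le ck$ and that the conclusion of Lemma 3.2 holds. Given $h$, write $T=S^c\setminus B$ and $\sigma=\|Ah\|_1/d$. Since $|v^Th|\le L\sigma$,
$$s^Th+\|h_{S^c}\|_1\ge\gamma\|h_T\|_1-\eta\|h\|_1-(L+1)\|h_B\|_1-L\sigma.\tag{4.3}$$
Summing over private rows gives
$$\kappa d\,\|h_{S\setminus B}\|_1\le\|Ah_S\|_1\le d\sigma+d\,\|h_{S^c}\|_1 .$$
Hence $\|h\|_1\le(2/\kappa)(\|h_T\|_1+\|h_B\|_1+\sigma)$. Substitute the resulting lower bound for $\|h_T\|_1$ in (4.3), and then apply Lemma 3.2. This yields
$$s^Th+\|h_{S^c}\|_1\ge\Big(\frac{\gamma\kappa}2-(4L+9)\eta\Big)\|h\|_1-(3L+5)\sigma .$$
This is (4.1) with $c_0=\gamma\kappa/4$ and $C_0=3L+5$.

**Consequences.** For $h=\hat x-x$ we have $\|Ah\|_1\le2\zeta$ and
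$$0\ge\|x+h\|_1-\|x\|_1\ge s^Th+\|h_{S^c}\|_1-2\|x_{S^c}\|_1 .$$
Together with (4.1), this proves stability. Exact recovery is the case $x=x_0$, $\zeta=0$. ∎

## 5. Failure Below the Threshold

### 5.1 Main Result

**Theorem 5.1.** *Fix $\lambda$, $p$ and $r>J_p(\lambda)$. There is $d_0$ such that, along any sequence in $\mathcal S(\lambda,p)$ with $d\ge d_0$ and $N\ge ke^{rd}$, basis pursuit fails whp.*

### 5.2 Interpretation

By (4.2), the theorem gives the second line of (1.3). A dual certificate may depend on the whole matrix. The theorem shows that, to leading order, this gives no advantage over scoring each row by its type.

The theorem also quantifies the cost of making the matrix too sparse. Jensen's inequality gives $J_p(\lambda)\le D(P_+)\le\log(1+2/\lambda)$. Hence $C_p(\lambda)\to\infty$ as $\lambda\to0$.

### 5.3 Proof of Theorem 5.1

If $x_0$ is the unique solution of (1.1), there is $w\in\mathbb R^n$ with
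$$a_i^Tw=s_id\quad(i\in S),\qquad|a_i^Tw|<d\quad(i\notin S).\tag{5.1}$$
This is strict complementarity; see [FR13, Theorem 4.30]. For fixed $0<r'<r$, Lemma 3.3 shows that whp every such $w$ satisfies
$$\mathbb P(|a^Tw|\ge d)\le2e^{-r'd}.\tag{5.2}$$
We prove that whp no $w$ satisfies both (5.1) and (5.2). Every further event we need concerns only the row types, so the argument covers all $w$ at once.

When $S_\pm$ is nonempty, define the row density
$$q^\pm_j=\frac{nY_j^\pm}{d\,|S_\pm|}.$$

#### Case 1: $r>D(P_+)$

Choose $D(P_+)<r''<r'<r$. By Lemma 3.1(a), $\operatorname{av}((q^+)^2)$ converges to a finite limit, and $\operatorname{av}(q^+\log q^+)\to D(P_+)$. Lemma 3.4 and (5.2) then give
$$\mathbb P\big(w^Ta^{q^+}\ge d\big)\le1/(5d).\tag{5.3}$$

A draw from $q^+/n$ can be made in two stages. First choose a uniform column in $S_+$, then choose one of its $d$ rows uniformly. Condition on the $d$ chosen columns.

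By (5.1), the variables $\xi_l=w_{j_l}-1$ are now independent and centered. Each is uniform on a list of $d$ values, so $\mathbb E\xi_l^4\le d\,(\mathbb E\xi_l^2)^2$. For $d\ge3$, their sum $Z$ therefore satisfies $\mathbb EZ^4\le d\,\tau^4$, where $\tau^2=\mathbb EZ^2$.

If $\tau=0$, then $Z=0$ almost surely. Otherwise Hölder's inequality and Cauchy–Schwarz give
$$\frac{\tau}{\sqrt d}\le\mathbb E|Z|=2\,\mathbb EZ_+\le2\tau\sqrt{\mathbb P(Z>0)}.$$
In both cases $\mathbb P(Z\ge0)\ge1/(4d)$. This contradicts (5.3).

#### Case 2: $J_p<r\le D(P_+)$

Take $\pi,\beta_\pm,R_\pm$ from Lemma 2.1(b), and choose $\max_\pm D(R_\pm)<r''<r'<r$. We first show that $w$ has light tails outside a very small set of rows.

**Lemma 5.2.** *Put $c_1=\min\{1,r'/2\}$. For $d\ge d_0$ and all large $k$, every $w$ satisfying (5.2) admits a number $\mu$ and a set $E\subset[n]$ with*
$$\frac{|E|}n\le\frac{2(d+1)}n+2e^{1-c_1d},\qquad\frac1n\sum_{j\notin E}(w_j-\mu)^4\le C,$$
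*where $C$ depends only on $r'$.*

*Proof.* Relabel the rows so that $w_1\ge\dots\ge w_n$, and let $\mu$ be a median. Put $\ell_0=\max\{d,\lceil ne^{1-c_1d}\rceil\}$. For $\ell_0\le\ell\le n/2$, set
$$m=\Big\lfloor\frac{c_1d}{\log(en/\ell)}\Big\rfloor\in[1,d].$$
Choose a uniform ordered list $U$ of $m$ distinct rows among the first $\ell$. Independently, choose such a list $U'$ among the last $\ell$. Then choose a uniform ordered list $V$ of $d-m$ distinct rows outside $U\cup U'$.

Each value of $(U,V)$ has probability at most
$$(e/\ell)^m(n-2d)^{-(d-m)}\le2(en/\ell)^mn^{-d}\le2e^{r'd/2}n^{-d}.$$
By (5.2), the sum of $w$ over $U\cup V$ has absolute value at least $d$ with probability at most $4e^{-r'd/2}<\frac12$. The same holds for $U'\cup V$.

So for some outcome both sums lie in $(-d,d)$. Subtracting them gives
$$w_\ell-w_{n+1-\ell}\le\frac{2d}m\le\frac4{c_1}\log\frac{en}\ell .$$
The median lies between these two entries. Let $E$ consist of the first and last $\ell_0$ rows. The moment bound follows from $\int_0^1\log^4(e/x)\,dx<\infty$. ∎

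Let $w'$ be $w$ with its entries on $E$ replaced by $\mu$, and put $u=w'-\mu$. Below, $\varepsilon$ denotes any quantity that can be made arbitrarily small, uniformly in $w$, by taking $d_0$ large and then $k$ large. Since $d^3/n\to0$, we have $d\sqrt{|E|/n}=\varepsilon$.

For any row density with $\operatorname{av}(q^2)=O(1)$, Cauchy–Schwarz gives
$$\operatorname{av}(qu^2)=O(1),\qquad d\operatorname{av}(q\mathbf 1_E)=\varepsilon.\tag{5.4}$$

**The support columns.** Since $p<1$, Lemma 3.1(a) shows that (5.4) applies whp to both $q^+$ and $q^-$. The fraction $\phi$ of columns in $S_+$ that meet $E$ is at most $d\operatorname{av}(q^+\mathbf 1_E)=\varepsilon$.

The numbers $a_i^Tu/d$, for $i\in S_+$, have average $\operatorname{av}(q^+u)$. Their mean square is at most $\operatorname{av}(q^+u^2)=O(1)$. By (5.1), all but a fraction $\phi$ of them equal $1-\mu$. It follows that $\mu=O(1)$ and $\operatorname{av}(q^+u)=1-\mu+O(\sqrt\phi)$. Treating $S_-$ in the same way, we obtain
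$$\operatorname{av}(q^\pm w')=\pm1+\varepsilon.\tag{5.5}$$

**The tilted columns.** Let $\varrho_\pm=dR_\pm/dP$. For either sign, let $q$ be the row density proportional to $\varrho_\pm(Y_j)$. By Lemma 3.1(a), the normalizing factor tends to one in probability. The same lemma shows that whp $\operatorname{av}(q^2)=O(1)$ and $\operatorname{av}(q\log q)\le r''$.

By (5.4) and Chebyshev's inequality, with probability at least $\frac12$ the tilted column avoids $E$ and satisfies
$$w^Ta^q=d\operatorname{av}(qw')+O(\sqrt d).$$
By Lemma 3.4, $|w^Ta^q|<d$ with probability greater than $\frac12$. The two events intersect, so $|\operatorname{av}(qw')|\le1+O(d^{-1/2})$. Therefore
$$\Big|\frac1n\sum_j\varrho_\pm(Y_j)\,w_j'\Big|\le1+\varepsilon.\tag{5.6}$$

**Conclusion.** By (2.1) and (2.4), every row satisfies
$$\beta_+\varrho_+(Y_j)-\beta_-\varrho_-(Y_j)=\pi\frac{Y_j^+}{p\lambda}-(1-\pi)\frac{Y_j^-}{(1-p)\lambda}.$$
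Multiply by $w_j'$ and average over $j$. The two fractions on the right equal $q_j^+$ and $q_j^-$, up to factors tending to one. By (5.5), the right side becomes $1+\varepsilon$. By (5.6), the left side is at most $\beta_++\beta_-+\varepsilon$. This contradicts $\beta_++\beta_-<1$. ∎

## 6. Discussion

### 6.1 Comparison with Previous Approaches

Arguments based on expansion alone [BGIKS08, GI10, KDXH11] give the correct order of $n$. They also give recovery of all $k$-sparse vectors at once. Bah and Tanner [BT13] made the constants explicit through finer expansion estimates. Other sufficient conditions come from linear programming decoding [DSV12] and, for nonnegative signals, from discarding the columns that meet a zero measurement [PS14]. None of these works gives matching upper and lower constants.

In our proof, expansion is applied only to an exceptional set of at most $ck$ columns. The loss in the expansion estimate affects $d_0$ but does not affect the threshold.

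The universality theorems of [BLM15, OT18] concern matrices with independent entries and uniformly bounded normalized moments. The results of [DSL22, GJKP26] treat regularized regression and first-order methods for delocalized structured matrices. Columns of bounded or logarithmic weight lie outside these hypotheses. Corollary 4.2 shows that, for bounded weight, the Gaussian prediction can be false.

### 6.2 Relation to Other Methods

A reduction of undersampling to a scalar game in additive noise also appears in [DJMM11]. Their reduction uses state evolution for dense Gaussian matrices. Ours is proved directly, with ingredients from several sources:

- Approximate dual certificates are used in [CP11].
- Describing a random polytope through large deviations of half-spaces goes back to Dyer, Füredi and McDiarmid [DFM92].
- The $\epsilon$-net theorem is applied to random polytopes in [Nas19].
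- The anti-concentration step in Case 1 is the fourth moment method [Ber97].

There are also parallels in information theory. Designs of nearly constant column weight improve on independent-entry designs in group testing [JAS19]. The Poisson expression in (1.4) occurs in the capacity of the uncoordinated vector adder channel [FZ14].

### 6.3 About the Assumptions

Near the threshold, the condition $d^2/k\to0$ means $\log^2(N/k)=o(k)$. It covers $k=N^\theta$ for every $0<\theta<1$, as well as linear sparsity.

Our threshold is the weak one: the signed support is fixed before the matrix is drawn. We do not determine the constant for simultaneous recovery of all $k$-sparse vectors. Nor do we compute the full transition curve for a small fixed degree such as $d=8$. Our formula describes the end of the phase diagram where $n/N$ is small and $d$ is of order $\log(N/k)$.
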